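# Analyticity of the speed of biased random walk on a percolation cluster throughout the ballistic phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fribergh obtained a first-order expansion at $p=1$ of the velocity of biased random walk on the percolation cluster of $\mathbb Z^d$. We prove, for every $d\ge2$ and every bias, that the velocity has a convergent power series at $p=1$. More generally, it is real-analytic in $p$ whenever the bias is below its critical value, and jointly $C^\infty$ there in $p$ and the bias. We also prove Fribergh's conjecture that, near $p=1$, percolation slows the walk down for every bias.

## 1. Introduction

### The model

Let $P_p$ be Bernoulli bond percolation on $\mathbb Z^d$, with $d\ge 2$ and $p\in(p_c,1]$. Let $K$ be the infinite cluster and $\theta(p)=P_p(0\in K)$. We write $|x|$ for the supremum norm. For a bias $\ell\in\mathbb R^d\setminus\{0\}$ put
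$$\lambda=\|\ell\|_2,\qquad h(x)=x\cdot\ell/\lambda,\qquad \mu(\{x,y\})=e^{\ell\cdot(x+y)} .$$
Let $\pi(x)$ be the sum of $\mu(e)$ over the open edges at $x$. From $x$, the walk $(X_n)$ crosses an open edge $e$ with probability $\mu(e)/\pi(x)$. It stays put if $x$ is isolated. Its quenched Green function is $G(x,y)$.

Sznitman [13] proved that, given $0\in K$, $X_n/n$ converges almost surely to a deterministic velocity $v(p,\ell)$.

### Previous results

The velocity is nonzero for weak bias and zero for strong bias [2, 13]. Fribergh and Hammond [5] located the transition. For $x\in K$ let
$$\mathrm{BK}(x)=\inf_\gamma\ \sup_{y\in\gamma}\,\bigl(h(x)-h(y)\bigr),$$
where $\gamma$ ranges over infinite self-avoiding open paths from $x$. Set $\mathrm{BK}(x)=0$ for $x\notin K$. They proved that for $p_c<p<1$ the limit
$$\zeta(p,\ell)=-\lim_{n\to\infty} n^{-1}\log P_p(\mathrm{BK}(0)>n)$$
exists in $(0,\infty)$, that $v\cdot\ell>0$ if $\zeta>2\lambda$, and that $v=0$ if $\zeta<2\lambda$. We set $\zeta(1,\ell)=\infty$ and define
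$$\mathcal P=(p_c,1]\times(\mathbb R^d\setminus\{0\}),\qquad \mathcal B=\{(p,\ell)\in\mathcal P:\ \zeta(p,\ell)>2\lambda\}.$$

To my knowledge, the best result on the regularity of $v$ in $p$ is Fribergh's theorem [4]:
$$v(1-\varepsilon,\ell)=v(1,\ell)-\varepsilon\,v'(1,\ell)+o(\varepsilon),$$
with an explicit vector $v'(1,\ell)$, recalled in (8.1). He proved $v(1,\ell)\cdot v'(1,\ell)>0$ under a condition that holds for axial and for weak biases, and conjectured it for all biases.

More regularity is known in related settings. The speed is differentiable in the bias for uniformly elliptic conductances [1]. In a ladder percolation model it is differentiable below half the critical bias [7]. Without bias, homogenized coefficients of uniformly elliptic media are analytic under Bernoulli perturbations [3], and the diffusivity of the percolation cluster is $C^\infty$ in $p$ [10]. The function $\theta$ is analytic on $(p_c,1]$ [8].

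### New results

**Theorem 1.** *Let $d\ge2$.*

*(a) The function $\zeta:\mathcal P\to(0,\infty]$ is continuous. Hence $\mathcal B$ is open in $\mathcal P$, and it contains every point $(1,\ell)$.*

*(b) For every $\ell\neq0$, the map $p\mapsto v(p,\ell)$ is real-analytic on $\{p:(p,\ell)\in\mathcal B\}$, including at $p=1$. In particular, there are $\varepsilon_0(\ell)>0$ and vectors $a_n(\ell)$ such that*
$$v(1-\varepsilon,\ell)=v(1,\ell)-\varepsilon\,v'(1,\ell)+\sum_{n\ge2}a_n(\ell)\,\varepsilon^n\qquad(0\le\varepsilon<\varepsilon_0),$$
*and the series converges absolutely.*

*(c) The map $(p,\ell)\mapsto v(p,\ell)$ is $C^\infty$ on $\mathcal B$, with one-sided derivatives at $p=1$.*

Since $v=0$ on the open set $\{\zeta<2\lambda\}$, the velocity is analytic in $p$ everywhere off the critical set $\{\zeta=2\lambda\}$. Part (a) is auxiliary. For other information on $\zeta$ and related decay rates, see [5, 6].

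**Theorem 2.** *For every $d\ge2$ and every $\ell\ne0$,*
$$v(1,\ell)\cdot v'(1,\ell)>0\qquad\text{and}\qquad \ell\cdot v'(1,\ell)>0 .$$
*Moreover, $\|v(p,\ell)\|_2$ and $\ell\cdot v(p,\ell)$ are strictly increasing in $p$ on some interval $[p_1(\ell),1]$ with $p_1(\ell)<1$.*

### Method

Traps destroy the spectral gap of the walk. We show that a different operator, a sum of local projections acting on divergence-free flows, has a gap that is uniform in the configuration (Section 3). This gives exponentially accurate polynomial approximations of the averaged Green function (Section 5). A regeneration argument transfers them to the velocity (Section 6), and Bernstein's theorem gives analyticity.

The gap argument is the stable-decomposition argument for Schwarz methods, which goes back to Lions [11]. Clusters of bad boxes were used for this walk in [5], and together with inclusion–exclusion for analyticity in [8]. The regeneration times are a variant of those in [13, 14].

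Besides the results of [4, 5, 13] quoted above, we use the following standard facts.

* **(T1)** [9, §7.4] Fix $p>p_c$. With probability tending to $1$ as $N\to\infty$, a given cube of side $N$ meets $K$, and the configuration restricted to a given cube of side $5N$ has at most one cluster of diameter at least $N$.
* **(T2)** [15] The exterior vertex boundary of a finite $*$-connected subset of $\mathbb Z^d$ is $*$-connected. Here $a$ and $b$ are $*$-adjacent if $|a-b|=1$.
* **(T3)** [12, Ch. 2] In a transient network, the unit current $i_x$ from $x$ to infinity has the least energy among flows with divergence $\delta_x$. In the energy inner product, $\langle i_x,i_y\rangle=G(x,y)/\pi(y)$.
* **(T4)** (Bernstein; see [16].) Suppose that for every $k$ a function on a compact interval is uniformly within $Ce^{-ck}$ of a polynomial of degree at most $Ck$. Then it extends holomorphically to a complex neighbourhood of that interval.
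* **(T5)** Fix a compact box in $\mathbb R^m$. A function that is holomorphic and bounded by $1$ within complex distance $\delta\le1$ of the box is, on the box, within $C\delta^{-m}e^{-c\delta n}$ of a polynomial of degree at most $n$ in each variable. (Truncate its Chebyshev series.) By Markov's inequality, a partial derivative multiplies the supremum of such a polynomial on the box by at most $Cn^2$.

### Conventions

Fix $(p_0,\ell^0)\in\mathcal P$. By symmetry assume $\ell^0_1=|\ell^0|$. We let $(p,\ell)$ range over $I\times J$. Here $I$ is a compact interval that is a neighbourhood of $p_0$ in $(p_c,1]$, with $1\notin I$ if $p_0<1$. The set $J$ is a closed cube centred at $\ell^0$ on which $\ell\ne0$ and $h(e_1)\ge1/d$.

We will shrink $I$ and $J$ finitely many times. **All constants $C,c\in(0,\infty)$ are uniform over $I\times J$ and over lattice points.** Unnumbered constants may change from line to line.

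## 2. Coarse graining

For $a\in\mathbb Z^d$ let $B_a=Na+\{0,\dots,N-1\}^d$, and write $[x]=a$ if $x\in B_a$. We call the indices $a$ *sites*. For sets of sites, "connected" means $*$-connected. Put
$$B(W)=\bigcup_{a\in W}B_a,\qquad B^r(W)=\bigcup_{\operatorname{dist}(a,W)\le r}B_a .$$

A vertex is *large* if an open path joins it to a vertex at distance $N$. A site $a$ is *regular* if

* each $B_b$ with $|b-a|\le1$ contains a large vertex, and
* all large vertices of $B^1(a)$ are joined to each other by open paths in $B^2(a)$.

A site is *bad* if it is within distance $4$ of a site that is not regular, and *good* otherwise. The status of $a$ depends only on the edges in $B^6(a)$. Let $\mathrm{Bad}$ be the set of bad sites. Its components are the *bad clusters*.

Let $\alpha=\alpha(d)\ge1$ be such that at most $\alpha^m$ connected sets of $m$ sites contain a given site. Fix $0<\eta\le1/(4e\alpha)$. By (T1) and continuity in $p$, we can choose $N$, and then $I$, so that $P_p(a\text{ is bad})\le\eta^{13^d}$ on $I$.

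Sites in one residue class modulo $13$ have independent statuses, so $P_p(W\subset\mathrm{Bad})\le\eta^{|W|}$. The bad cluster of a given site therefore has at least $m$ sites with probability at most $(\alpha\eta)^m$. Also, $W$ has at most $k$ good sites with probability at most $2^{|W|}\eta^{|W|-k}$. Hence
$$\sum_{\substack{W\ni a\text{ connected}\\ |W|\ge m}}2^{|W|}\,P_p(W\text{ has at most }k\text{ good sites})\le 2e^{-m}\eta^{-k}.\tag{2.1}$$

We need the following classical bound uniformly on $I$:
$$P_p(x\notin K,\ x\text{ is joined to some }y\text{ with }|y-x|\ge n)\le Ce^{-cn}.\tag{2.2}$$
To prove it, take $n\ge2N$. On this event every vertex of the cluster of $x$ is large. Let $W$ be the set of sites whose boxes meet the cluster. If $a\in W$ is regular, all its neighbours lie in $W$. So the exterior boundary of $W$ consists of bad sites. This boundary is connected by (T2), has size $m\ge n/N-1$, and contains a site $[x]+je_1$ with $1\le j\le m$. Summing $m(\alpha\eta)^m$ gives (2.2).

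## 3. Flows and a uniform spectral gap

A *flow* is an antisymmetric real function on the oriented edges of $\mathbb Z^d$. It is *open* if it vanishes on closed edges. It is *supported in* a vertex set if it vanishes on every edge that has an endpoint outside that set. We identify an oriented path with the unit flow along it. Let $\mathcal H$ be the Hilbert space of flows with
$$\|f\|^2=\sum_e f(e)^2/\mu(e)<\infty .$$

Write $f_i(x)=f(x,x+e_i)$. Call $f$ *tame* if $\sum_{j\ge0}|f_i(x-je_1)|<\infty$ for all $x$ and $i$. Since $\ell_1>0$, every flow in $\mathcal H$ is tame. So is every flow supported in a half-space $\{h\ge t\}$.

We define a rerouting map $R$. Put $r(x)=x$ if $x\in K$ or if $B_{[x]}$ has no large vertex. Otherwise let $r(x)$ be a large vertex of $B_{[x]}$. For $e=(x,x+e_i)$, choose a self-avoiding lattice path $Re$ from $r(x)$ to $r(x+e_i)$ in $B^2([x])$ such that

* $Re=e$ if $e$ is an open edge of $K$, and
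* $Re$ is open if $[x]$ is regular.

This is possible by the definition of regularity. Extend $R$ linearly to all flows; the sums involved are locally finite. Then $Rf=f$ for every open flow supported in $K$.

**Lemma 3.** *If $f$ is tame and divergence-free, then*
$$Rf=f^*+\sum_a f^a,$$
*where all summands are divergence-free, $f^a$ is open and supported in $B^3(a)$, and $f^*$ is supported in $B(\mathrm{Bad})$. Moreover:*

*(i) if $f\in\mathcal H$, then $\|f^*\|^2+\sum_a\|f^a\|^2\le C\|f\|^2$;*

*(ii) if $f$ is supported in $\{h\ge t\}$, then all summands are supported in $\{h\ge t-C_0\}$, where $C_0=4N\sqrt d$.*

*Proof.* For $i\ge2$ let $\square_i(x)$ be the cycle $x\to x+e_i\to x+e_i+e_1\to x+e_1\to x$. Put $\psi_i(x)=\sum_{j\ge0}f_i(x-je_1)$. We claim that
$$f=\sum_x\sum_{i\ge2}\psi_i(x)\,\square_i(x).$$
On the edge $(x,x+e_i)$ with $i\ge2$, the right side equals $\psi_i(x)-\psi_i(x-e_1)=f_i(x)$. On $(x,x+e_1)$, because $f$ is divergence-free, it equals
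$$\sum_{i\ge2}\bigl(\psi_i(x-e_i)-\psi_i(x)\bigr)=\sum_{j\ge0}\bigl(f_1(x-je_1)-f_1(x-(j+1)e_1)\bigr)=f_1(x).$$
This proves the claim. Thus $Rf=\sum_a g^a$, where
$$g^a=\sum_{x\in B_a}\sum_{i\ge2}\psi_i(x)\,R\square_i(x).$$

Each $g^a$ is divergence-free and supported in $B^3(a)$. If all sites within distance $1$ of $a$ are regular, then $g^a$ is open, and we set $f^a=g^a$. Otherwise $B^3(a)\subset B(\mathrm{Bad})$, and we set $f^a=0$ and include $g^a$ in $f^*$.

For (i), note that
$$e^{-\ell\cdot x}\psi_i(x)=\sum_{j\ge0}e^{-j\ell_1}\,e^{-\ell\cdot(x-je_1)}f_i(x-je_1).$$
Minkowski's inequality gives $\sum_{x,i}e^{-2\ell\cdot x}\psi_i(x)^2\le C\|f\|^2$. Since $\|R\square_i(x)\|^2\le Ce^{-2\ell\cdot x}$, we get $\sum_a\|g^a\|^2\le C\|f\|^2$. The sets $B^3(a)$ have bounded overlap, so (i) follows.

For (ii), $\psi_i(x)\ne0$ implies $h(x)\ge t$, and $R\square_i(x)$ is supported within distance $4N$ of $x$. ∎

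The *blocks* are the cubes of sites $\{b:|b-a|\le3\}$, $a\in\mathbb Z^d$, together with the bad clusters. Almost surely all blocks are finite. Each site lies in at most $M=7^d+1$ of them.

Let $Z\subset\mathcal H$ be the closed subspace of open divergence-free flows, and let $Q$ be the orthogonal projection onto $Z^\perp$. For a block $D$, let $P_D$ be the orthogonal projection onto the elements of $Z$ supported in $B(D)$. Define
$$S=\sum_DP_D,\qquad A=\mathrm{Id}-S/M .$$
The quantity $\langle f,P_Df\rangle$ is at most the energy of $f$ inside $B(D)$. Hence $0\le S\le M$, and the same holds for any partial sum of the $P_D$.

**Proposition 4.** *There is a deterministic $c>0$ such that, almost surely, every open $f\in\mathcal H$ supported in $K$ satisfies*
$$\|A^kf-Qf\|\le e^{-ck}\|f\|\qquad(k\ge0).$$

*Proof.* Let $Z_K$ consist of the elements of $Z$ supported in $K$. Restriction to the open edges of $K$ is an orthogonal projection that preserves $Z$ and the range of each $P_D$. It therefore commutes with $Q$ and $S$. So $f-Qf\in Z_K$, and $S$ preserves $Z_K$. Since $S=0$ on $Z^\perp$, it suffices to show $S\ge c$ on $Z_K$.

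Let $z\in Z_K$. Lemma 3 gives $z=Rz=z^*+\sum_az^a$. The flow $z^*$ is open, because all the other terms are.

Each edge inside $B(\mathrm{Bad})$ lies inside $B(D)$ for a single bad cluster $D$, and these vertex sets are disjoint. So the restriction of $z^*$ to each of them is open and divergence-free. We obtain
$$z=\sum_Dz_D,\qquad P_Dz_D=z_D,\qquad \sum_D\|z_D\|^2\le C\|z\|^2,$$
with $D$ ranging over all blocks. By Cauchy–Schwarz,
$$\|z\|^2=\sum_D\langle P_Dz,z_D\rangle\le\langle z,Sz\rangle^{1/2}\,C^{1/2}\|z\| .\qquad∎$$

The same decomposition produces paths to infinity that can be found locally. Let $T_x$ be the set of sites within distance $2$ of $\{[x]+je_1:j\ge0\}$. Let $V_x$ be the component of $[x]$ in $T_x\cup\mathrm{Bad}$. Note that $\mathrm{BK}(x)<\infty$ almost surely, since $\zeta>0$.

**Lemma 5.** *If $x\in K$ and $t>\mathrm{BK}(x)$, there is an infinite self-avoiding open path from $x$ in $B(V_x)\cap\{h\ge h(x)-t-C_0\}$.*

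*Proof.* Let $\gamma$ be an infinite self-avoiding open path from $x$ in $\{h\ge h(x)-t\}$. Let $\gamma^0$ be the straight ray from $x$ in direction $e_1$. Apply Lemma 3 to $f=\gamma-\gamma^0$. Since $R\gamma=\gamma$,
$$R\gamma^0+f^*=\gamma-\sum_af^a .$$
The right side is open and has divergence $\delta_x$. The left side is supported in $B(T_x\cup\mathrm{Bad})\cap\{h\ge h(x)-t-C_0\}$.

The component of $x$ in the support of this flow therefore lies in $B(V_x)$. It is infinite, because the divergence of a flow sums to zero over a finite component of its support. So it contains the required path. ∎

For $k\ge1$, let $V_x^k$ be the component of $[x]$ in
$$\mathrm{Bad}\cup\{a\in T_x:\ B_a\text{ meets }\{h\le h(x)+k+1\}\}.$$
It has three properties.

* **(V1)** A path from $x$ in $B(V_x)$, stopped on first reaching $\{h\ge h(x)+k\}$, lies in $B(V_x^k)$.
* **(V2)** $V_x^k$ has at most $Ck$ good sites. By (2.1), it is almost surely finite, and $P_p(|V_x^k|>Lk)\le Ce^{-k}$ for a suitable constant $L$.
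* **(V3)** The event $\{V_x^k=W\}$ depends only on the edges in $B^7(W)$.

By (V1) and (V2), every infinite self-avoiding path from $x$ in $B(V_x)$ does reach $\{h\ge h(x)+k\}$.

## 4. The backtracking exponent and a moment bound

If $a\in V_x\setminus T_x$, its bad cluster has at least $\operatorname{dist}(a,T_x)$ sites. Together with $h(e_1)\ge1/d$, this gives
$$P_p(a\in V_x)\le(\alpha\eta)^{\operatorname{dist}(a,T_x)},\qquad |a-[x]|\le C_d\bigl(h(a-[x])^++\operatorname{dist}(a,T_x)+1\bigr),\tag{4.1}$$
where $C_d$ depends only on $d$.

If $\mathrm{BK}(x)>n$, the path of Lemma 5 must enter $\{h<h(x)-n\}$. Then $V_x$ contains a site $a$ with $h(a-[x])\le\sqrt d-n/N$. Summing (4.1) over these sites gives
$$P_p(\mathrm{BK}(x)>n)\le C(\alpha\eta)^{c_dn/N},\tag{4.2}$$
where $c_d>0$ depends only on $d$.

**Lemma 6.** *The function $\zeta$ is continuous at $(p_0,\ell^0)$. For every $\zeta_1<\zeta_0:=\zeta(p_0,\ell^0)$, after shrinking $I\times J$,*
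$$P_p(\mathrm{BK}(0)>n)\le Ce^{-\zeta_1n}.$$

*Proof.* Suppose first that $p_0=1$. At $p=1$ every site is regular for $N=1$. So we may take $N=1$ and $\eta$ arbitrarily small, at the cost of shrinking $I$. Both claims then follow from (4.2).

Now let $p_0<1$. Take $(p,\ell),(p',\ell')\in I\times J$, and put $\Delta=|p-p'|+|\ell-\ell'|$. Define $h'$, $\mathrm{BK}'$ and $V=V_0^k$ using $\ell'$. For $n>C_0$, let $E$ be the event that $0$ is joined to $\{h'\ge k\}$ by an open path in $B(V)$, but by no open path in $B(V)\cap\{h'\ge-n\}$.

Lemma 5, (V1) and (2.2) give
$$P_{p'}(E)\le P_{p'}(\mathrm{BK}'(0)\ge n-C_0)+Ce^{-ck}.$$
The event $E\cap\{V=W\}$ depends on at most $C|W|$ edges, and $I$ is a compact subset of $(0,1)$. Summing over $|W|\le Lk$ and using (V2),
$$P_p(E)\le e^{C_2\Delta k}P_{p'}(E)+Ce^{-k}.$$

If $|V|\le Lk$, then $|h-h'|\le C_1\Delta k$ on $B(V)$. Suppose in addition that $\mathrm{BK}(0)>n+C_1\Delta k$ and that $E$ fails. Since $0\in K$, Lemma 5 and (V1) supply the first path in the definition of $E$, so the second path also exists. It lies in $\{h\ge-n-C_1\Delta k\}$ and ends at a vertex $y$ with $h(y)\ge k-C_1\Delta k$ and $|y|\le LNk$.

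The assumption on $\mathrm{BK}(0)$ then forces $\mathrm{BK}(y)\ge k$. By (4.2), such a vertex $y$ exists with probability at most $Ce^{-ck}$. Combining these estimates,
$$P_p(\mathrm{BK}(0)>n+C_1\Delta k)\le e^{C_2\Delta k}\Bigl(P_{p'}(\mathrm{BK}'(0)\ge n-C_0)+Ce^{-c_2k}\Bigr).\tag{4.3}$$

Take $k=mn$, where $m$ is a fixed integer with $c_2m>\zeta_0+1$. Letting $n\to\infty$,
$$(1+C_1m\Delta)\,\zeta(p,\ell)\ge\min\{\zeta(p',\ell'),\zeta_0+1\}-C_2m\Delta .$$
Taking each of the two points in turn to be $(p_0,\ell^0)$ proves continuity. The uniform tail bound is (4.3) with $(p',\ell')=(p_0,\ell^0)$ and $\Delta$ small. ∎

This proves Theorem 1(a). **From now until the end of Section 7, assume $(p_0,\ell^0)\in\mathcal B$.** By Lemma 6 we may assume that $E_pe^{2q'\lambda\mathrm{BK}(x)}\le C$ for some $q'>1$. Fix $q\in(1,q')$.

For $x\in K$ put
$$\Xi_x=e^{2\ell\cdot x}\inf_\gamma\|\gamma\|^2,$$
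where $\gamma$ ranges over infinite self-avoiding open paths from $x$ in $B(V_x)$. Put $\Xi_x=0$ for $x\notin K$. By Lemma 5,
$$\Xi_x\le Ce^{2\lambda\mathrm{BK}(x)}\,Y_x,\qquad Y_x=\sum_{y\in B(V_x)}e^{-2\lambda h(y-x)^+}.$$
By (4.1) and Minkowski's inequality, every moment of $Y_x$ is bounded uniformly. In particular the walk on $K$ is transient. Hölder's inequality and (T3) give
$$E_p\,\Xi_x^q\le C,\qquad\text{and for }x\in K:\quad \|i_x\|^2\le e^{-2\ell\cdot x}\,\Xi_x,\quad G(x,x)\le C\,\Xi_x.\tag{4.4}$$

## 5. Polynomial approximation of the Green function

Define $\Gamma(x)=E_p[G(0,x);\,0\in K]$.

**Proposition 7.** *Fix $\ell\in J$. For all $x\in\mathbb Z^d$ and $m\ge1$ there is a polynomial $\Pi_{x,m}$ of degree at most $Cm$ such that*
$$\sup_{p\in I}\,\bigl|e^{-\ell\cdot x}\Gamma(x)-\Pi_{x,m}(p)\bigr|\le Ce^{-cm}.\tag{5.1}$$
*Moreover, for a constant $c_1>0$,*
$$\Gamma(x)\le Ce^{\ell\cdot x-c_1|x|}.\tag{5.2}$$

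*Proof.* **Step 1: a bounded approximation.** Let $\varepsilon>0$ be a small constant and let $k\ge1$. For $y\in\{0,x\}$, consider the self-avoiding open paths in $B(V_y^k)$ from $y$ to $\{h\ge h(y)+k\}$. Let $\gamma_y$ be one of least energy, with ties broken by a fixed order. Set $\gamma_y=0$ if there is no such path, or if the least energy exceeds $e^{\varepsilon k-2\ell\cdot y}$. Define
$$F=e^{-\ell\cdot x}\pi(x)\langle\gamma_0,A^k\gamma_x\rangle,\qquad \widehat G=e^{-\ell\cdot x}G(0,x)\mathbf 1_{\{0\in K\}} .$$
Since $\pi(x)\le Ce^{2\ell\cdot x}$, we have $|F|\le Ce^{\varepsilon k}$. By (T3) and (4.4), $\widehat G\le C(\Xi_0\Xi_x)^{1/2}$.

Let $\mathcal E$ be the event that, for both $y=0$ and $y=x$:

* either $y\in K$, or the cluster of $y$ does not meet $\{h\ge h(y)+k\}$;
* $|V_y^k|\le Lk$;
* $\Xi_w\le e^{\varepsilon k}$ for all $w$ with $|w-y|\le LNk$.

By (2.2), (V2) and (4.4),
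$$P_p(\mathcal E^c)\le Ce^{-ck}+Ck^de^{-q\varepsilon k},$$
where $c$ does not depend on $\varepsilon$. Because $q>1$, the quantity $E_p[|F|;\mathcal E^c]$ decays exponentially in $k$ when $\varepsilon$ is small. So does $E_p[\widehat G;\mathcal E^c]$, by Hölder's inequality.

On $\mathcal E$, if $0\notin K$ or $x\notin K$, then $F=\widehat G=0$. Otherwise (V1) shows that both paths $\gamma_y$ are nonzero. Let $y^*$ be the endpoint of $\gamma_y$. Currents are orthogonal to $Z$ by (T3), and $\gamma_y-i_y+i_{y^*}\in Z$. Hence $Q\gamma_y=i_y-i_{y^*}$. By (4.4),
$$\|i_y\|\le e^{\varepsilon k/2-\ell\cdot y},\qquad\|i_{y^*}\|\le e^{\varepsilon k/2-\ell\cdot y-\lambda k}.$$
Now $\widehat G=e^{-\ell\cdot x}\pi(x)\langle i_0,i_x\rangle$ and $\langle\gamma_0,Q\gamma_x\rangle=\langle Q\gamma_0,Q\gamma_x\rangle$. Proposition 4 therefore gives
$$|F-\widehat G|\le Ce^{\varepsilon k}(e^{-ck}+e^{-\lambda k})\quad\text{on }\mathcal E.$$
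Fixing $\varepsilon$ small enough, we conclude that
$$E_p|F-\widehat G|\le Ce^{-ck}.\tag{5.3}$$

**Step 2: expansion into local terms.** Expanding $A^k$ writes $F$ as the sum of the terms
$$\binom kj(-M)^{-j}\,e^{-\ell\cdot x}\pi(x)\,\langle\gamma_0,P_{D_1}\cdots P_{D_j}\gamma_x\rangle,$$
over $0\le j\le k$ and all blocks $D_1,\dots,D_j$. A term vanishes unless consecutive sets in the list $V_0^k,D_1,\dots,D_j,V_x^k$ intersect. So almost surely only finitely many terms are nonzero.

Call the union of this list the *footprint* of the term. The footprint of a nonzero term is connected and contains $0$ and $[x]$. It has at most $C_3k$ good sites, by (V2) and because each block has at most $7^d$ good sites.

For a deterministic finite set $W$ of sites, the sum of the terms whose footprint is contained in $W$ is
$$F_W=\mathbf 1_{\{V_0^k\cup V_x^k\subset W\}}\,e^{-\ell\cdot x}\pi(x)\Bigl\langle\gamma_0,\Bigl(\mathrm{Id}-M^{-1}\sum_{D\subset W}P_D\Bigr)^k\gamma_x\Bigr\rangle .$$
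The operator here is a contraction, so $|F_W|\le Ce^{\varepsilon k}$. The bad clusters contained in $W$ are determined by the statuses of the sites within distance $1$ of $W$. With (V3), this shows that $F_W$ depends only on the edges in $B^7(W)$.

By inclusion–exclusion, the sum of the terms whose footprint is exactly $W$ is
$$\Phi_W=\sum_{W'\subset W}(-1)^{|W\setminus W'|}F_{W'} .$$
Thus $F=\sum_W\Phi_W$ and $|\Phi_W|\le C2^{|W|}e^{\varepsilon k}$. The function $\Phi_W$ does not involve $p$ and depends on at most $C|W|$ edges. So $E_p\Phi_W$ is a polynomial in $p$ of degree at most $C|W|$.

Moreover, $\Phi_W=0$ unless $W$ is connected, contains $0$ and $[x]$, and has at most $C_3k$ good sites. By (2.1),
$$\sum_{|W|\ge m}E_p|\Phi_W|\le Ce^{\varepsilon k}\eta^{-C_3k}e^{-m}.$$
Take $k=\lceil\delta m\rceil$ for a small constant $\delta>0$. Together with (5.3), this proves (5.1) for
$$\Pi_{x,m}(p)=\sum_{|W|<m}E_p\Phi_W .$$
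For $m=|[x]|+1$ this polynomial is zero, which gives (5.2). ∎

We also record that $\theta$ is analytic on $I$. This is known [8], and it follows directly here. Consider the probability that $|V_0^k|\le Lk$ and that $0$ is joined to $\{h\ge k\}$ in $B(V_0^k)$. By (V3), it is a polynomial of degree at most $Ck$. By Lemma 5, (V1), (V2) and (2.2), it is within $Ce^{-ck}$ of $\theta(p)$. Now apply (T4).

## 6. From the Green function to the velocity

Shrink $J$ so that $|\ell-\ell^0|\le c_1/(8d)$ on $J$. Fix a vector $u$ with
$$|u-\ell^0|<c_1/(8d),\qquad u_1>\max_{i\ge2}|u_i| .\tag{6.1}$$
These vectors form a nonempty open set. Constants may now depend on $u$. We call $u\cdot x$ the *level* of $x$.

**Proposition 8.** *We have $u\cdot v>0$ on $I\times J$. There are a constant $L'$ and numbers $w_k(x)$, independent of $(p,\ell)$, such that for all $k\ge1$,*
$$\sum_{|x|\le L'k}|w_k(x)|\le C^k,\qquad\Bigl|\frac{\theta(p)}{u\cdot v(p,\ell)}-\sum_{|x|\le L'k}w_k(x)\Gamma(x)\Bigr|\le Ce^{-k}\quad\text{on }I\times J.$$

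*Proof.* Let $\mathbb P$ be the joint law of the configuration and the walk from $0$, *not* conditioned on $0\in K$. Let $\mathbb P^*$ be $\mathbb P$ conditioned on the edge $\{-e_1,0\}$ being open.

Let $\mathcal C=\{x:u\cdot x\ge c_1|x|/4\}$. Outside this cone, $\ell\cdot x\le c_1|x|/2$. So (5.2) and (2.2) give
$$\Gamma(x)+\mathbb P(X\text{ visits }x)\le Ce^{-c|x|}\qquad(x\notin\mathcal C).\tag{6.2}$$
By transience and Borel–Cantelli, $u\cdot X_n\to\infty$ almost surely on $\{0\in K\}$.

Given the configuration, the number $N_x$ of visits to $x\in K$ is dominated by a geometric variable of mean $G(x,x)$. By (4.4),
$$\mathbb E[N_x^q;\,0\in K]\le C,\qquad\text{and so}\qquad\Gamma(x)\le C.\tag{6.3}$$

Write $\overline X_n=\max_{j\le n}u\cdot X_j$ and $\tau^-=\inf\{n:u\cdot X_n<0\}$.

**Step 1: two uniform estimates.** We claim that
$$\beta:=\mathbb P^*(\tau^-=\infty)\ge c,\qquad\mathbb P^*(\tau^-<\infty,\ \overline X_{\tau^-}>t)\le Ce^{-ct}.\tag{6.4}$$

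Let $\rho_y$ be the quenched probability that the walk from $y$ stays strictly above level $u\cdot y$ at all positive times. Put $\beta_0=E_p\rho_0=E_p\rho_y$. Considering the last time at which the level is minimal, we get
$$\theta(p)\le\sum_{y:\,u\cdot y\le0}E_p[G(0,y)\rho_y;\,0\in K].$$
Each term is at most $Ce^{-c|y|}$, by (6.2) (and (6.3) for $y=0$). Each is also at most $C\beta_0^{1-1/q}$, by (6.3) and Hölder's inequality. Summing the geometric means of these two bounds shows that $\beta_0\ge c$.

Opening $\{-e_1,0\}$ affects $\rho_0$ only through the first step, and multiplies it by a factor bounded below. Hence $\beta\ge c\beta_0\ge c$.

For the second bound, use $\mathbb P^*\le\mathbb P/p$. Let $y$ be the first position of level greater than $t$. By (6.2), the case $y\notin\mathcal C$ has probability at most $Ce^{-ct}$. There are at most $C(1+t)^d$ possible $y\in\mathcal C$. From such a $y$, the walk must visit some $y+x$ with $u\cdot x<-t$. By the quenched Markov property, translation invariance and (6.2), each $y$ contributes at most $Ce^{-ct}$. This proves (6.4).

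**Step 2: regeneration.** Call a time $n\ge2$ a *candidate* if $u\cdot X_{n-2}=\overline X_{n-2}$ and the last two steps both equal $e_1$. We have the following property.

> **(R)** Under $\mathbb P$ or $\mathbb P^*$, condition on a path $(X_0,\dots,X_n)$ for which $n$ is a candidate. Then $(X_{n+j}-X_n)_{j\ge0}$, stopped when its level becomes negative, has the $\mathbb P^*$-law of the walk stopped at $\tau^-$.

Indeed, the quenched probability of the past depends only on edges incident to $X_0,\dots,X_{n-1}$. The quenched law of the stopped future depends only on edges incident to $\{y:u\cdot y\ge u\cdot X_n\}$. By (6.1), the only edge in both sets is $\{X_{n-1},X_n\}$, which is known to be open. The edge $\{-e_1,0\}$ is not in the second set. This proves (R).

Set $\sigma_0'=0$. Let $\sigma_j$ be the first candidate after $\sigma'_{j-1}$. Let $\sigma_j'$ be the first time after $\sigma_j$ at which the level is below $u\cdot X_{\sigma_j}$. Put $\tau=\sigma_j$ if $\sigma_j<\infty=\sigma'_j$, and $\tau=\infty$ if there is no such $j$.

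Condition on the path up to a finite $\sigma'_{j-1}$. For $i\ge0$ let $\nu_i$ be the first time the level exceeds $\overline X_{\sigma'_{j-1}}+3u_1i$. If $\nu_i<\infty$, then $\nu_{i+1}>\nu_i+2$. At time $\nu_i$, the next two edges in direction $e_1$ are incident to no earlier position. So, given the path up to $\nu_i$, the time $\nu_i+2$ is a candidate with probability at least $c$.

Two consequences follow. On $\{\sigma_j<\infty\}$, the increment $\overline X_{\sigma_j}-\overline X_{\sigma'_{j-1}}$ has a uniform conditional exponential tail. Also, $\sigma_j<\infty$ almost surely on $\{0\in K,\ \sigma'_{j-1}<\infty\}$.

The increment $\overline X_{\sigma'_j}-\overline X_{\sigma_j}$ is controlled by (R) and (6.4). For a small constant $\delta>0$ we obtain
$$\mathbb E\bigl[e^{\delta\overline X_{\sigma_j}};\,\sigma_j<\infty\bigr]\le(1+C\delta)^j(1-\beta+C\delta)^{j-1}\le Ce^{-cj}.$$
Hence $\tau<\infty$ almost surely on $\{0\in K\}$, and $u\cdot X_\tau$ has a uniform exponential tail. In a finite cluster the walk returns to $0$ infinitely often, so $\{\tau<\infty\}=\{0\in K\}$ almost surely.

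A point $x\in\mathcal C$ visited by time $\tau$ satisfies $|x|\le C\,u\cdot X_\tau$. With (6.2), this shows that $X^*=\max_{n\le\tau}|X_n|$ has a uniform exponential tail on $\{0\in K\}$. By (6.3) and Hölder's inequality, after decreasing $\delta$,
$$\mathbb E\Bigl[\sum_{n\le\tau}e^{\delta|X_n|};\,0\in K\Bigr]\le C\sum_xe^{\delta|x|}\,\mathbb P(0\in K,\ X^*\ge|x|)^{1-1/q}\le C.\tag{6.5}$$

Let $\widehat{\mathbb P}=\mathbb P^*(\,\cdot\mid\tau^-=\infty)$. Under this law $0\in K$, since otherwise the walk would visit $-e_1$. Thus $\widehat{\mathbb P}\le C\,\mathbb P(\,\cdot\cap\{0\in K\})$, and (6.5) also holds under $\widehat{\mathbb P}$.

The event $\{\tau=n\}$ says that $n$ is one of the stopping times $\sigma_j$, and that the level never afterwards falls below $u\cdot X_n$. So (R) shows that, under both $\mathbb P(\,\cdot\mid0\in K)$ and $\widehat{\mathbb P}$, the shifted path after $\tau$ is independent of the past and has law $\widehat{\mathbb P}$. Iterating cuts the path after $\tau$ into i.i.d. pieces. By the law of large numbers,
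$$u\cdot v=\frac{\widehat{\mathbb E}[u\cdot X_\tau]}{\widehat{\mathbb E}[\tau]}>0,\tag{6.6}$$
where positivity follows from $u\cdot X_\tau\ge2u_1$.

**Step 3: a Laplace transform.** Put
$$U_0(s)=\mathbb E\Bigl[\sum_{n<\tau}e^{-su\cdot X_n};\,0\in K\Bigr],\qquad\varphi_0(s)=\mathbb E\bigl[e^{-su\cdot X_\tau};\,0\in K\bigr].$$
Define $U$ and $\varphi$ in the same way with $\widehat{\mathbb E}$. By (6.5), these four functions are holomorphic and uniformly bounded in a fixed disc around $0$. For small real $s>0$, regeneration gives
$$H(s):=s\sum_xe^{-su\cdot x}\,\Gamma(x)=sU_0(s)+\varphi_0(s)\,U(s)\,\frac{s}{1-\varphi(s)}.\tag{6.7}$$

We have $\varphi(0)=1$ and $-\varphi'(0)\ge2u_1$. So there is $s_*>0$, independent of $(p,\ell)$, such that the right side of (6.7) is holomorphic and bounded by $C$ on a neighbourhood of $\{|s|\le10s_*\}$. We denote this extension by $H$ as well. By (6.6),
$$H(0)=\theta(p)/(u\cdot v).$$
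Taking $s_*$ small enough, (6.2) and (6.3) also give
$$e^{-su\cdot x}\,\Gamma(x)\le Ce^{-c|x|}\qquad(x\in\mathbb Z^d,\ s_*\le s\le2s_*).\tag{6.8}$$

**Step 4: extrapolation to $s=0$.** Take nodes $s_j=s_*(1+j/k)$ for $0\le j\le k$, with Lagrange weights $\xi_j=\prod_{i\ne j}s_i/(s_i-s_j)$. Then
$$\sum_j|\xi_j|\le\sum_j\frac{(2k)^k}{j!\,(k-j)!}\le(4e)^k .$$
By the residue theorem,
$$\Bigl|H(0)-\sum_j\xi_jH(s_j)\Bigr|=\Bigl|\frac1{2\pi i}\oint_{|z|=10s_*}\frac{H(z)}z\prod_j\frac{s_j}{s_j-z}\,dz\Bigr|\le C4^{-k}.$$
By (6.8), for a large constant $L'$, restricting the series for each $H(s_j)$ to $|x|\le L'k$ changes $\sum_j\xi_jH(s_j)$ by at most $Ce^{-k}$. The proposition follows with
$$w_k(x)=\sum_j\xi_j\,s_j\,e^{-s_ju\cdot x}.\qquad∎$$

## 7. Proof of Theorem 1(b) and (c)

Let $f=\theta/(u\cdot v)$, a positive function on $I\times J$. The function $\theta$ is analytic, and (6.1) holds for $d$ linearly independent vectors $u$. So it suffices to prove both regularity statements for $f$.

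**Part (b).** Fix $\ell\in J$. In Proposition 8, replace $\Gamma(x)$ by $e^{\ell\cdot x}\Pi_{x,m}(p)$. By (5.1), this adds an error of at most $C^ke^{-cm}$. Take $m$ to be a sufficiently large constant multiple of $k$. We obtain a polynomial of degree at most $Ck$ that is within $Ce^{-k}$ of $f(\cdot,\ell)$ on $I$.

By (T4), $f(\cdot,\ell)$ extends holomorphically to a neighbourhood of the closed interval $I$. When $p_0=1$, this neighbourhood contains a disc around $1$, which gives the power series. ∎

**Part (c).** Let $\Lambda_n=\{y:|y|\le n\}$, and let $G_n$ be the Green function of the walk killed on leaving $\Lambda_n$. For $x\in\Lambda_n$ put
$$\Gamma_n(x)=E_p\bigl[G_n(0,x);\ 0\leftrightarrow\Lambda_{n^2}^c\bigr].$$

On the event in this expectation, let $O$ be the set of vertices joined to $0$ inside $\Lambda_n$. Let $\mathcal L$ be the matrix of the quadratic form $\sum_{e\text{ open}}\mu(e)(\nabla\phi(e))^2$ on functions $\phi$ supported in $O$. It is positive definite, and $G_n(y,y')=\pi(y')\mathcal L^{-1}(y,y')$ for $y,y'\in O$. Each $y\in O$ is joined to $\Lambda_n^c$ by an open path of resistance at most $e^{Cn}$. So $\mathcal L^{-1}(y,y)\le e^{Cn}$, and $G_n(0,x)\le e^{Cn}$.

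We first show that
$$|\Gamma_n(x)-\Gamma(x)|\le Ce^{C|x|-cn}.\tag{7.1}$$
By (2.2), the event $0\notin K$ contributes at most $Ce^{Cn-cn^2}$. On $\{0\in K\}$, the difference counts the visits to $x$ after the exit from $\Lambda_n$. By (5.2), the probability that $0\in K$ and such a visit occurs is at most
$$\sum_{|y|=n+1}\min\{\Gamma(y),\Gamma(x-y)\}\le\sum_{|y|=n+1}\bigl(\Gamma(y)\Gamma(x-y)\bigr)^{1/2}\le Ce^{C|x|-cn}.$$
Hölder's inequality and (6.3) now give (7.1).

Next, $\Gamma_n(x)$ is a finite sum over the configurations of at most $Cn^{2d}$ edges. Let $(\tilde p,\tilde\ell)$ be a complex point within distance $cn^{-2d}$ of some $(p,\ell)\in I\times J$, where $c$ is small. The absolute values of the configuration weights sum to at most
$$(|\tilde p|+|1-\tilde p|)^{Cn^{2d}}\le C.$$
Each relevant conductance is multiplied by a factor within $1/2$ of $1$. So $\mathcal L$ becomes $\tilde{\mathcal L}=\mathcal L^{1/2}(\mathrm{Id}+\mathcal R)\mathcal L^{1/2}$ with $\|\mathcal R\|\le1/2$. This matrix is invertible, and for $x\in O$,
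$$|\tilde{\mathcal L}^{-1}(0,x)|\le2\bigl(\mathcal L^{-1}(0,0)\,\mathcal L^{-1}(x,x)\bigr)^{1/2}\le e^{Cn}.$$
Therefore $\Gamma_n(x)$ is holomorphic and bounded by $e^{Cn}$ within distance $cn^{-2d}$ of $I\times J$. By (T5), on $I\times J$ it is within $Ce^{-n}$ of a polynomial in $(p,\ell)$ of degree at most $n^{2d+2}$ in each variable.

Insert these polynomials into Proposition 8, with $n$ a sufficiently large constant multiple of $k$, and use (7.1). We obtain polynomials $f_k$ of degree at most $Ck^{2d+2}$ with
$$\sup_{I\times J}|f-f_k|\le Ce^{-k}.$$
By Markov's inequality, each fixed partial derivative of $f_{k+1}-f_k$ is bounded by a polynomial in $k$ times $e^{-k}$. These bounds are summable, so $f\in C^\infty(I\times J)$. ∎

## 8. Proof of Theorem 2

By symmetry assume $\ell_1\ge\dots\ge\ell_d\ge0$. Put $z=\sum_j\cosh\ell_j$. At $p=1$ the walk takes the unit step $\mathbf e$ with probability $p(\mathbf e)=e^{\ell\cdot\mathbf e}/(2z)$. Its velocity $v=v(1,\ell)$ has coordinates $v_i=\sinh\ell_i/z$.

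In this section $G$ is the Green function at $p=1$. Put $g=G(0,0)$ and $J^{\mathbf e}=g-G(\mathbf e,0)$. Fribergh's formula [4] for $v'=v'(1,\ell)$ is
$$v'=\sum_{\mathbf e\in\{\pm e_1,\dots,\pm e_d\}}(v\cdot\mathbf e)\,\frac{p(\mathbf e)J^{\mathbf e}}{1-p(\mathbf e)J^{\mathbf e}-p(-\mathbf e)J^{-\mathbf e}}\,(\mathbf e-v).\tag{8.1}$$

A path of length $n$ from $\mathbf e$ to $0$ has probability $e^{-\ell\cdot\mathbf e}(2z)^{-n}$. By lattice symmetry, the probability of hitting $0$ from $\mathbf e$ is therefore $\rho\,e^{-\ell\cdot\mathbf e}$, with $\rho$ *independent of* $\mathbf e$. Each of these probabilities is less than $1$, because in $d\ge2$ the walk can go around $0$ and escape. Averaging over $\mathbf e=\pm e_i$ gives
$$\rho\cosh\ell_i<1.\tag{8.2}$$

We also get $p(\mathbf e)J^{\mathbf e}=g\,(e^{\ell\cdot\mathbf e}-\rho)/(2z)$. Hence
$$r_i:=p(e_i)J^{e_i}+p(-e_i)J^{-e_i}=\frac gz(\cosh\ell_i-\rho),\qquad p(e_i)J^{e_i}-p(-e_i)J^{-e_i}=g\,v_i .$$
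The $r_i$ are positive. They sum to $1$, because $g=1+\sum_{\mathbf e}p(\mathbf e)G(\mathbf e,0)$. So $t_i=r_i/(1-r_i)$ is positive and nonincreasing in $i$.

Pairing $e_i$ with $-e_i$ in (8.1) gives
$$v_i'=v_i\,(t_i-\kappa),\qquad\kappa=\sum_j\frac{g\,v_j^2}{1-r_j}.$$
Let $m_j=\cosh\ell_j/z$, so that $\sum_jm_j=1$. By (8.2),
$$g\,v_j^2=\frac g{z^2}\,(\cosh^2\ell_j-1)<\frac g{z^2}\,\cosh\ell_j\,(\cosh\ell_j-\rho)=m_jr_j .$$
Thus $\kappa<\bar t:=\sum_jm_jt_j$.

Now let $w$ be any vector with $w_1\ge\dots\ge w_d\ge0$ and $w_1>0$. Then $w\cdot v>0$, and
$$w\cdot v'>\sum_iw_iv_i\,(t_i-\bar t)=\sum_im_i\,(w_i\tanh\ell_i)\,(t_i-\bar t)\ge0 .$$
The last step is Chebyshev's sum inequality, applied to the nonincreasing sequences $w_i\tanh\ell_i$ and $t_i$. The choices $w=v$ and $w=\ell$ give the two inequalities of Theorem 2.

By Theorem 1, the $p$-derivatives of $\|v(p,\ell)\|_2^2$ and $\ell\cdot v(p,\ell)$ exist and are continuous near $p=1$. They are positive at $1$, and hence on an interval $[p_1,1]$. ∎
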